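\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introdefinition}[introtheorem]{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Q}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\fA}{\mathfrak A}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
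\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\cpast}{cpast}

\title{Reichenbach's common cause principle, quantum fields,\\ and generic local projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reichenbach's principle asks that a correlation between causally disconnected events be screened off by an event in their common past.
In 1997, R\'edei asked whether algebraic quantum field theory obeys this principle.
We show that it does not.
Under the standard axioms, in three or more spacetime dimensions, the principle fails for any two spacelike separated convex regions and in every state of bounded energy, including the vacuum.
In fact, there are correlated local projections whose covariance is almost unchanged by conditioning on any local measurement in the common past that is compatible with them.
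The proof rests on a rigidity property of generic projections in a double cone algebra: an observable in the common past that commutes with one such projection commutes with all observables in the interior of the double cone.
Compatibility is essential. In theories with a mass gap, noncommuting common causes exist in every backward light cone.
\end{abstract}

\tableofcontents

\section{Introduction}

If two events are correlated and neither influences the other, one expects the correlation to originate in their past.
Reichenbach \cite{Reichenbach} turned this expectation into a probabilistic requirement.
Let $A,B$ be events with positive covariance in a state $\phi$,
\begin{equation}
\Cov_\phi(A,B)=\phi(AB)-\phi(A)\phi(B)>0 .
\end{equation}
An event $C$ with complement $C^\perp$ is a \emph{common cause} if the conditional states $\phi_C$ and $\phi_{C^\perp}$ satisfy
\begin{gather}
\Cov_{\phi_C}(A,B)=0,\qquad \Cov_{\phi_{C^\perp}}(A,B)=0, \label{eq:screen}\\
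\phi_C(A)>\phi_{C^\perp}(A),\qquad \phi_C(B)>\phi_{C^\perp}(B). \label{eq:relevant}
\end{gather}
When \eqref{eq:screen} holds, one says that $C$ \emph{screens off} the correlation.

In algebraic quantum field theory, each bounded open region $V$ of Minkowski space carries a von Neumann algebra $\A(V)$, whose projections are the events in $V$.
Spacelike separated events are typically correlated, already in the vacuum.
A cause of such a correlation should lie in the \emph{common past}
\begin{equation}
\cpast(V_1,V_2)=J^-(V_1)\cap J^-(V_2)
\end{equation}
of the two regions, where $J^-$ denotes the causal past.
This led R\'edei to the following formulation \cite{Redei97}, \cite[Def.~4]{RS02}.

\begin{introdefinition}[Common cause principle]\label{def:ccp}
Let $V_1,V_2$ be spacelike separated. The \textbf{common cause principle} holds for $(V_1,V_2,\phi)$ if, for all projections $A\in\A(V_1)$ and $B\in\A(V_2)$ with $\Cov_\phi(A,B)>0$, there are a bounded region $V\subset\cpast(V_1,V_2)$ and a projection $C\in\A(V)$ that commutes with $A$ and $B$ and satisfies \eqref{eq:screen} and \eqref{eq:relevant}.
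\end{introdefinition}

R\'edei and Summers \cite{RS02,RS05} proved a \emph{weak} principle, in which $V$ only has to lie in the union of the two pasts.
Their result holds for double cones and locally faithful states, in theories with type III local algebras and local primitive causality.
They also noted that the \emph{strong} principle, in which $V$ lies in the past of every point of $V_1\cup V_2$, fails for complementary wedges because no such $V$ exists.
The principle itself was left open; see \cite{HRS} for a book-length account of the subject.
Hofer-Szab\'o and Vecserny\'es \cite{HV12} showed that even the weak principle can fail when the local algebras are finite-dimensional. Their counterexamples do not extend to relativistic fields, for which the weak principle holds.

The violation of Bell inequalities does not answer the question either.
A Bell inequality presupposes one cause for several pairs of events, while Definition~\ref{def:ccp} allows a new cause for each pair \cite[Sec.~4]{RS05}.
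The three projections $A,B,C$ commute, so any obstruction has to come from the localization of $C$.
We address three questions:
\begin{enumerate}
\item Does the common cause principle hold in quantum field theory, at least in the vacuum?
\item Does it help to admit causes with many outcomes, unsharp causes, or approximate screening?
\item Does it help to admit causes that do not commute with their effects?
\end{enumerate}
The answers are no, no and, in the presence of a mass gap, yes.
We work in $d\ge3$ spacetime dimensions and use only the axioms (i)--(v) of \cite{RS02}, which are recalled in Section~\ref{sec:nets}.

\subsection*{Failure of the common cause principle}

\begin{introtheorem}[cf.\ Thm.~\ref{thm:main}]\label{intro:main}
Let $V_1,V_2$ be spacelike separated convex regions, and let $\phi$ be a state of bounded energy, pure or mixed. Then the common cause principle fails for $(V_1,V_2,\phi)$.

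More precisely, for every $\eps>0$ there are positively correlated projections $A\in\A(V_1)$ and $B\in\A(V_2)$ such that
\begin{equation}
\sum_k\phi(C_k)\Cov_{\phi_{C_k}}(A,B)\ \ge\ (1-\eps)\Cov_\phi(A,B)
\end{equation}
for every family of positive operators $C_k$ that sum to $1$, commute with $A$ and $B$, and are localized in a bounded region of the common past.
\end{introtheorem}

There is no restriction on the size of the regions or on their distance.
The inequality also excludes the common cause systems of \cite{HR04}, so it settles the first two questions.
The same conclusion holds in states that violate the CHSH inequality maximally.
For complementary wedges in free field theory, for instance, this covers \emph{all} normal states (Corollary~\ref{cor:wedges}).
The proof has an algebraic part, which does not involve the state, and a probabilistic part, which does not involve the past.

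\subsection*{Generic local projections}

We say that a region $V$ is \emph{behind} a double cone $O$ if $V$ lies on the past side of a null hyperplane while some part of $O$ lies strictly on its future side.
The common past of $V_1$ and $V_2$ is behind every double cone in either region.
Let $\M(O)$ be the algebra generated by the observables localized in compact subsets of $O$. For additive nets, $\M(O)=\A(O)$.

\begin{introtheorem}[cf.\ Thm.~\ref{thm:generic}]\label{intro:generic}
For a Baire generic projection $A\in\M(O)$ and all bounded regions $V$ behind $O$,
\begin{equation}
\A(V)\cap\{A\}'=\A(V)\cap\M(O)'.
\end{equation}
\end{introtheorem}

The reason is that some light rays reach $O$ from a wedge that is spacelike to $V$.
An operator in $\A(V)$ that commutes with $A$ also commutes with all commutators of $A$ with observables in this wedge.
We show that a small perturbation of $A$ lets one recover a prescribed projection in $\M(O)$, to any accuracy, by taking supports of such commutators twice.

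\subsection*{Private correlations}

By Theorem~\ref{intro:generic}, a common cause of a generic pair commutes with two entire noncommutative algebras $\M(O_1)$ and $\M(O_2)$.
It is thus in the position of an eavesdropper, and it remains to find correlations that an eavesdropper does not share.
The Reeh--Schlieder theorem provides an event $A$ in $O_1$ such that conditioning on $A$ has almost the same effect, on all observables commuting with $\M(O_1)$, as applying a unitary in $O_2$.
This changes the probability of a suitable event $B$ in $O_2$, but hardly affects the eavesdropper.

Steering by local events in the vacuum was discussed by Redhead \cite{Redhead}.
For states with maximal Bell correlations, we use instead the algebraic relations behind maximal violation \cite{SW87} and the resulting monogamy \cite{TV}.

\subsection*{Noncommuting common causes}

Hofer-Szab\'o and Vecserny\'es \cite{HV13} proposed to drop the requirement that $C$ commute with $A$ and $B$, and to condition by the L\"uders rule $\phi_C=\phi(C\,\cdot\,C)/\phi(C)$.
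They proved the weak version of this principle in models with finite-dimensional local algebras.
For massive quantum fields, even the strong version holds.

\begin{introtheorem}[cf.\ Thm.~\ref{thm:noncomm}]
In a theory with a mass gap, every positive correlation between spacelike separated double cones, in a locally faithful normal state, has a noncommuting common cause in a bounded part of any given backward light cone.
\end{introtheorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|ccc}
 & weak principle & common past & strong principle\\ \hline\hline
commuting cause & holds \cite{RS02} & fails & fails\\
noncommuting cause & holds & holds & holds
\end{tabular}
\caption{The six principles for double cones and states of bounded energy, in a theory that has a mass gap and satisfies the assumptions of \cite{RS02}.}
\end{table}

\section{Conclusion and outlook}

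The common cause principle of Definition~\ref{def:ccp} fails in every nontrivial theory satisfying the standard axioms. We add some remarks on the scope of this result.

Some assumption on the state is needed, since the principle holds vacuously for product states.
The assumption $d\ge3$ enters only through a rotation in Lemma~\ref{lem:ray}, and a spatial reflection symmetry can replace it in $d=2$.
It cannot simply be dropped.
If a two-dimensional net depends on only one light cone coordinate, then one of any two spacelike separated double cones has the same algebra as a region in their common past.
One of the two correlated events then serves as a common cause.

We take causes to be local observables, in keeping with the indexing of nets by bounded regions in \cite{RS02,RS05}.
One could instead admit the von Neumann algebra of the entire common past.
With a mass gap this algebra is $\B(\HH)$ (Lemma~\ref{lem:total}), so the localization requirement would be empty.
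The principle would still be false in general: Theorem~\ref{thm:main} refutes this more liberal version for all theories obeying Huygens' principle, such as the free electromagnetic field.

Our counterexamples come from the Baire category theorem, and for distant regions the event $A$ may be very rare.
It would be interesting to have examples given by simple functions of smeared fields.
We also do not know whether the principle fails in every non-product state of a massive theory.

\subsection*{Notation and standing conventions}

A region is a nonempty open subset of $\RR^{d}$, $d\ge3$, with points $(t,\mathbf x)$.
The open light cones with apex $p$ are $I^\pm(p)$.
Double cones are the Poincar\'e transforms of $D_r=\{|t|+|\mathbf x|<r\}$.
A \emph{null coordinate} is a positive multiple of a function $u=t-\mathbf n\cdot\mathbf x$ with $|\mathbf n|=1$. Given $\mathbf n$, we also write $v=t+\mathbf n\cdot\mathbf x$.
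Two points are spacelike separated if the differences of their $u$- and $v$-coordinates have opposite signs.

The symbol $\vee$ denotes the generated von Neumann algebra.
The set $\Proj(\M)$ of projections in $\M$ carries the strong operator topology. It is a Polish space when $\M$ acts on a separable Hilbert space.

\section{Preliminaries}

\subsection{Local nets}\label{sec:nets}

Throughout, $V\mapsto\A(V)$ assigns von Neumann algebras on a separable Hilbert space $\HH$, $\dim\HH>1$, to bounded regions. We assume:
\begin{enumerate}[(i)]
\item \emph{Isotony:} $\A(V_1)\subset\A(V_2)$ if $V_1\subset V_2$.
\item \emph{Locality:} algebras of spacelike separated regions commute.
\item \emph{Covariance:} a strongly continuous unitary representation $U$ of the proper orthochronous Poincar\'e group satisfies $U(g)\A(V)U(g)^*=\A(gV)$.
\item \emph{Vacuum:} the translations have spectrum in the closed forward light cone, and there is a $U$-invariant unit vector $\Omega$.
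\item \emph{Irreducibility and weak additivity:} the translates of any $\A(V)$ generate $\B(\HH)$.
\end{enumerate}
For unbounded $V$, we let $\A(V)$ be generated by the algebras of its bounded subregions.
We write $\alpha_a=U(a)\,\cdot\,U(a)^*$ for translations.
The net obeys \emph{Huygens' principle} if algebras of timelike separated regions commute as well. This is not assumed unless stated.

We use the following standard consequences of the axioms \cite{Haag,HM}.
The vacuum is cyclic and separating for every local algebra, and it spans the space of translation invariant vectors.
For a local operator $x$,
\begin{equation}\label{eq:cluster}
\alpha_{a}(x)\to\ip{\Omega}{x\Omega}1\quad\text{weakly as $a\to\infty$ in a fixed spacelike direction.}
\end{equation}
Every double cone algebra is properly infinite \cite[Sec.~2.5.1]{HM}, that is, it contains isometries $s_0,s_1,\dots$ with $\sum_ks_ks_k^*=1$.

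We also need the double cone theorem of Borchers and Vladimirov \cite{Borchers,Vladimirov} in two dimensions.

\begin{proposition}[Double cone theorem]\label{prop:dct}
Let $F$ be the Fourier transform of a finite measure on the closed forward light cone of $\RR^{1+1}$.
If $F(a)-F(-a)$ vanishes in a neighborhood of a compact timelike segment, then it vanishes on the open double cone whose tips are the endpoints of the segment.
\end{proposition}

For a double cone $O$, let $\M(O)\subset\A(O)$ be generated by the algebras of double cones with closure in $O$. Thus $\M(D_r)=\bigvee_{r'<r}\A(D_{r'})$, and this algebra is properly infinite.

\begin{lemma}\label{lem:dense}
If $\M$ is generated by an increasing sequence of von Neumann algebras $\M_n$, then $\bigcup_n\Proj(\M_n)$ is dense in $\Proj(\M)$.
\end{lemma}
\begin{proof}
By Kaplansky's theorem, a projection $A\in\M$ is a strong limit of positive contractions $h$ from the union.
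Then $h-h^2\to0$ strongly. Since $|\chi_{(1/2,1]}(s)-s|\le2(s-s^2)$ on $[0,1]$, we get $\chi_{(1/2,1]}(h)\to A$.
\end{proof}

\subsection{States}\label{sec:states}

Let $\fA$ be the $C^*$-algebra generated by the local algebras.
All states $\phi$ on $\fA$ are assumed to be normal on each local algebra, and $(\pi,\Psi)$ denotes the GNS representation with its cyclic vector.
If $\phi$ is given by a density operator on $\HH$, we call it normal and take $\fA=\B(\HH)$ instead. This does not change the GNS Hilbert space.

We say that $\phi$ has the \emph{Reeh--Schlieder property} if $\Psi$ is cyclic for $\pi(\A(O))$ for every double cone $O$.
This holds for states of \emph{bounded energy}, that is, density operators supported in a bounded spectral subspace of the Hamiltonian.
For vector states see \cite[Prop.~1]{RS02}; the usual proof also covers mixed states.
Indeed, let $\Psi\in\HH\otimes\ell^2$ be a purification, let $\eta\perp\A(O)\Psi$, and let $x_1,\dots,x_n$ be localized in a double cone with closure in $O$.
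The function $\ip{\eta}{\alpha_{a_1}(x_1)\cdots\alpha_{a_n}(x_n)\Psi}$ vanishes for small $a_i$.
Since $U(-a_n)\Psi$ is entire, it is the boundary value of a function analytic in a tube in the variables $a_1,a_2-a_1,\dots,a_n-a_{n-1}$.
So it vanishes identically, and (v) gives $\eta\perp\B(\HH)\Psi$.

We call $\phi$ \emph{maximally Bell correlated} between spacelike separated regions $V_1,V_2$ if
\begin{equation}\label{eq:chsh}
\sup\ \phi\big(a_0(b_0+b_1)+a_1(b_0-b_1)\big)=2\sqrt2 .
\end{equation}
The supremum is over double cones $O_i\subset V_i$ and self-adjoint contractions $a_0,a_1\in\M(O_1)$ and $b_0,b_1\in\M(O_2)$.

\subsection{The common past}

\begin{definition}
A set $V$ is \textbf{behind} a double cone $O$ if $\sup_Vu<\sup_Ou$ for some null coordinate $u$.
\end{definition}

\begin{lemma}\label{lem:behind}
Let $V_1,V_2$ be spacelike separated convex regions. Then $J^-(V_2)$ is behind every double cone $O\subset V_1$.
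\end{lemma}
\begin{proof}
The open convex set $\Delta=V_1-V_2$ is disjoint from $I^-(0)$ and from $I^+(0)$.
Separating it from these cones, we obtain future-directed causal vectors $k_1,k_2$ whose Minkowski products with all $y\in\Delta$ satisfy $k_1\cdot y>0$ and $k_2\cdot y<0$.
Let $\lambda\ge0$ be maximal such that $k=k_1-\lambda k_2$ lies in the closed forward cone.
Then $k\cdot y>0$ on $\Delta$, so $k$ is a nonzero null vector.
The null coordinate $u(y)=k\cdot y$ satisfies $\sup_{J^-(V_2)}u=\sup_{V_2}u\le\inf_{V_1}u<\sup_Ou$.
\end{proof}

\section{Generic local projections}\label{sec:generic}

This section contains the algebraic part of the argument.

\begin{theorem}\label{thm:generic}
For every double cone $O$ there is a dense $G_\delta$ set $\mathcal G(O)\subset\Proj(\M(O))$ such that
\begin{equation}\label{eq:generic}
\A(V)\cap\{A\}'=\A(V)\cap\M(O)'
\end{equation}
for all $A\in\mathcal G(O)$ and all bounded regions $V$ behind $O$.
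If the net obeys Huygens' principle, \eqref{eq:generic} also holds for all backward light cones $V$ behind $O$.
\end{theorem}

The next two subsections prepare the proof.

\subsection{Commutators along light rays}

\begin{definition}
A von Neumann algebra $\Q$ on $\HH$ \textbf{detects} a von Neumann algebra $\cS$ if no nonzero vector is annihilated by all commutators $[q,x]$ with $q\in\Q$ and $x\in\cS$.
\end{definition}

The following lemma is proved by enlarging the set on which a commutator function vanishes. This is a classical technique; see \cite{Kuckert} for related applications.

\begin{lemma}\label{lem:ray}
Let $O$ be a neighborhood of a point $p$, and let $k$ be a nonzero null vector of either time orientation.
Suppose that a region $W$ contains a Euclidean tube of positive radius around a half-line $\{p+sk:s\ge s_0\}$.
Then $\A(W)$ detects $\A(O)$.
\end{lemma}
\begin{proof}
We may take $p=0$ and $k=\pm(1,\mathbf n)$.
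Let $\Pi$ be the plane spanned by $(1,\mathbf n)$ and $(1,-\mathbf n)$, with coordinates $(u,v)$.
There are $\delta,L>0$ and $0<\eps<\delta/100$ such that $D=D_\eps$ has closure in $O$, and $D+a$ has closure in $W$ whenever $a=(u,v)\in\Pi$ satisfies $|u|<\delta$ and $\pm v>L$.

We claim that $\A(D)$ and $\A(D+a)$ fail to commute for at least one such $a$.
Suppose otherwise.
The set of $a\in\Pi$ for which these algebras commute is invariant under $a\mapsto-a$.
It is also invariant under $(u,v)\mapsto(v,u)$, because for $d\ge3$ there is a rotation that preserves $D$ and reverses $\mathbf n$.
Together with locality, this shows that it contains the open set
\begin{equation}
G=\{|u|<\delta,\ |v|>L\}\cup\{|v|<\delta,\ |u|>L\}\cup\{uv<0,\ |u|>2\eps,\ |v|>2\eps\}.
\end{equation}
For self-adjoint $x\in\A(D)$, put $F(a)=\ip{x\Omega}{U(a)x\Omega}$, $a\in\Pi$. Then
\begin{equation}
f(a)=F(a)-F(-a)=\ip{\Omega}{[x,\alpha_a(x)]\Omega}
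\end{equation}
vanishes on $G$. We apply Proposition~\ref{prop:dct} in two steps.

For large $T$, the timelike segment from $(-\delta/2,-T)$ to $(\delta/2,-3\eps)$ lies in $G$, since its points with $v\ge-L$ have $u>2\eps$.
The images of this segment under the two symmetries of $G$ lie in $G$ as well.
Letting $T\to\infty$, we find that $f$ vanishes on
\begin{equation}
G_1=\{|u|<\delta/2,\ |v|>3\eps\}\cup\{|v|<\delta/2,\ |u|>3\eps\}.
\end{equation}
The timelike segment from $(-\delta/4,-4\eps)$ to $(4\eps,\delta/4)$ lies in $G_1$, because its points satisfy $|u|,|v|<\delta/2$ and $v-u=\delta/4-4\eps>6\eps$.
The double cone spanned by this segment contains the square $[-3\eps,3\eps]^2$.
Hence $f$ vanishes on both coordinate axes of $\Pi$.

On either axis, $F$ is therefore even. It is also the Fourier transform of a positive measure on $[0,\infty)$, so this measure is concentrated at $0$.
Thus $x\Omega$ is invariant under the translations in $\Pi$, which include the time translations.
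By the spectrum condition it is invariant under all translations, so $x\Omega\in\CC\Omega$.
Since $\Omega$ is separating, $\A(D)=\CC1$. This contradicts (v) and proves the claim.

Now choose $z=[q,x]\ne0$ with $x\in\A(D)$ and $q\in\A(D+a)$, for $a$ as in the claim.
For all small $b\in\RR^d$, the translate $\alpha_b(z)$ is again a commutator of elements of $\A(W)$ and $\A(O)$.
If $\xi$ is annihilated by all such commutators, then $zU(-b)\xi=0$ for small $b$.
By the spectrum condition and analytic continuation, this holds for all $b$.
Applying \eqref{eq:cluster} to the local operator $z^*z$ gives $\norm{z\Omega}^2\norm\xi^2=0$.
As $z\Omega\ne0$, we conclude that $\xi=0$.
\end{proof}

\subsection{Recovering a projection from commutators}

Let $\Q$ be a von Neumann algebra on $\HH$, and let $X$ be a bounded self-adjoint operator.
We denote by $s_\Q(X)$ the projection onto the closed span of the ranges of $[q,X]$, $q\in\Q$.
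It belongs to $\Q\vee\{X\}$.
Since $[q,X]^*=-[q^*,X]$, its complement projects onto the joint kernel of these commutators.
Clearly $s_\Q(1-X)=s_\Q(X)$.

\begin{lemma}\label{lem:support}
\begin{enumerate}[(a)]
\item If $X_0=X_0^*$ commutes with $\Q$, and $Y$ is a projection commuting with $\Q$ and $X$, then $s_\Q(X_0+XY)=s_\Q(X)Y$.
\item If $X_n\to X$ strongly, then $s_\Q(X_n)\xi\to\xi$ for every $\xi$ in the range of $s_\Q(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), note that $[q,X_0+XY]=Y[q,X]$ and that $Y$ commutes with $s_\Q(X)$.
For (b), it suffices to consider $\xi=[q,X]\eta$. This is the limit of the vectors $[q,X_n]\eta$, which are fixed by $s_\Q(X_n)$.
\end{proof}

We next combine a generating sequence of an algebra into a single projection.
The use of isometries with orthogonal ranges for such purposes is familiar from generator theorems for properly infinite algebras \cite{Wogen}.

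\begin{lemma}\label{lem:P}
Suppose that $\Q$ detects $\cS$, and let $\K$ be a properly infinite von Neumann algebra commuting with $\Q$ and $\cS$.
Then there are projections $P\in\K\vee\cS$, arbitrarily close to $1$ in the strong topology, with $s_\Q(P)\ge P$.
\end{lemma}
\begin{proof}
Let $w_0=1,w_1,w_2,\dots$ be strongly dense in the unitary group of $\cS$.
Choose isometries $a_0,a_1,\dots\in\K$ with orthogonal ranges, and numbers $\lambda_i>0$ with $\sum_i\lambda_i^2=1$. Then
\begin{equation}
J=\sum_i\lambda_ia_iw_i
\end{equation}
is an isometry in $\K\vee\cS$. Put $P=JJ^*$.

Let $\mathcal L$ be the joint kernel of the commutators $[q,P]$, $q\in\Q$.
It is invariant under $P$, since $[q,P]P=(1-P)[q,P]$.
Suppose that $J\eta\in\mathcal L$.
For $q\in\Q$, the vector $qJ\eta$ then lies in the range of $P$, so $qJ\eta=J\eta_q$ for some $\eta_q$.
Applying $a_i^*$, which commutes with $q$, we get
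\begin{equation}
qw_i\eta=w_i\eta_q\qquad\text{for all }i .
\end{equation}
The case $i=0$ gives $\eta_q=q\eta$. Hence $[q,w_i]\eta=0$ for all $q$ and $i$, and $\eta=0$ because $\Q$ detects $\cS$.
Thus $P\mathcal L=0$, which means $s_\Q(P)\ge P$.

Finally, take isometries $s_k\in\K$ with $\sum_ks_ks_k^*=1$.
The projection $\sum_{k\le m}s_ks_k^*$ is equivalent to $1$. We may thus choose $a_0$ with this range projection, and $a_i=s_{m+i}$ for $i\ge1$.
Since $\norm{J-a_0}^2=2-2\lambda_0$, we have $P\to1$ strongly as $m\to\infty$ and $\lambda_0\to1$.
\end{proof}

\begin{proposition}\label{prop:recover}
Let $\M_0,\K_1,\cS_1,\K_2,\cS_2$ be mutually commuting von Neumann algebras on $\HH$, with $\K_1$ and $\K_2$ properly infinite. Suppose that
\begin{enumerate}[(a)]
\item $\Q_1$ commutes with $\M_0$ and $\K_1$, and detects $\cS_1$;
\item $\Q_2$ commutes with $\M_0,\K_1,\cS_1$ and $\K_2$, and detects $\cS_2$.
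\end{enumerate}
Then, for all $A_0,Y\in\Proj(\M_0)$, there are projections
\begin{equation}
A_n\in\M_0\vee\K_1\vee\cS_1\vee\K_2\vee\cS_2,\qquad Y_n\in\Q_1\vee\Q_2\vee\{A_n\}
\end{equation}
such that $A_n\to A_0$ and $Y_n\to Y$ strongly.
\end{proposition}
\begin{proof}
Take $P_j\in\K_j\vee\cS_j$ with $s_{\Q_j}(P_j)\ge P_j$, as in Lemma~\ref{lem:P}, and consider the projection
\begin{equation}
A=P_1A_0+(1-P_1)P_2Y.
\end{equation}
The projection $E=s_{\Q_2}(P_2)$ lies in $\Q_2\vee\K_2\vee\cS_2$, so it commutes with $P_1$ and $Y$.
Put $F=s_{\Q_1}(E(1-P_1))$.
Two applications of Lemma~\ref{lem:support}(a) give
\begin{equation}
s_{\Q_2}(A)=E(1-P_1)Y,\qquad s_{\Q_1}\big(s_{\Q_2}(A)\big)=FY=YF.
\end{equation}
In particular, $FY\in\Q_1\vee\Q_2\vee\{A\}$.

Keep $P_1$ fixed and let $P_2\to1$. Then $E\to1$, because $E\ge P_2$, and hence $E(1-P_1)\to1-P_1$.
Since $s_{\Q_1}(1-P_1)\ge P_1$, Lemma~\ref{lem:support}(b) shows that $FP_1\to P_1$ strongly.
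Consequently, for every $\xi\in\HH$,
\begin{equation}
\limsup_{P_2\to1}\norm{(Y-FY)\xi}\le\norm{(1-P_1)\xi},\qquad
\norm{(A-A_0)\xi}\le2\norm{(1-P_1)\xi}.
\end{equation}
We now let $P_1\to1$ and choose a diagonal sequence, using that $\HH$ is separable.
\end{proof}

\subsection{The category argument}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
By covariance we may assume $O=D_r$. Then $\sup_Ou=r$ for every $u=t-\mathbf n\cdot\mathbf x$.
Each bounded region behind $O$ is contained in a region
\begin{equation}\label{eq:X}
X=\{u<c,\ v>-R\},
\end{equation}
where $\mathbf n$ belongs to a fixed countable dense set of directions, and $c<r$ and $R>r$ are rational.
Each backward light cone behind $O$ is contained in a cone $X=I^-(p)$ with rational apex such that $c:=u(p)<r$ for some direction $\mathbf n$.
We consider these cones only if Huygens' principle holds.
As there are countably many regions $X$, it suffices to fix one of them, put $\N=\A(X)$, and show that $\N\cap\{A\}'\subset\M(O)'$ for all $A$ in a dense $G_\delta$ set.

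For a projection $Y\in\bigcup_{r'<r}\A(D_{r'})$, vectors $\xi,\eta\in\HH$ and an integer $m\ge1$, let
\begin{equation}
\mathcal F=\Big\{A\in\Proj(\M(O)) : \exists\,C\in\N,\ \norm C\le1,\ [C,A]=0,\ |\ip{\eta}{[C,Y]\xi}|\ge\tfrac1m\Big\}.
\end{equation}
We show that $\mathcal F$ is closed and has empty interior.
The theorem then follows from Baire's theorem. Indeed, let $Y$ range over a countable set generating $\M(O)$, let $\xi,\eta$ range over a countable dense set, and let $m$ be arbitrary. If $A$ lies in none of the resulting sets $\mathcal F$, every $C\in\N\cap\{A\}'$ commutes with all these $Y$.

\emph{Closedness.} Let $A_n\in\mathcal F$ converge to $A$, and let $C_n$ be corresponding contractions in $\N$.
After passing to a subsequence, $C_n\to C\in\N$ weakly.
Then $[C_n,A_n]\to[C,A]$ and $[C_n,Y]\to[C,Y]$ weakly, so $A\in\mathcal F$.

\emph{Empty interior.} By Lemma~\ref{lem:dense}, any nonempty open subset of $\Proj(\M(O))$ contains a projection $A_0\in\M_0:=\A(D_{r'})$ for some $r'<r$.
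Increasing $r'$, we may assume that $Y\in\M_0$ and $r'>c$.
Put $h=(r-r')/5$ and consider the four small double cones
\begin{equation}
O^{(i)}=D_{h/4}+\big(0,-(r'+ih)\mathbf n\big),\qquad i=1,2,3,4 .
\end{equation}
They have closure in $O$, and they are spacelike to each other and to $D_{r'}$.
We have $|u-r'-ih|<h/4$ on $O^{(i)}$, and $u<r'$ on $D_{r'}$.
Denote their algebras, in this order, by $\K_1,\cS_1,\K_2,\cS_2$.
For $c_1=r'+\frac32h$ and $c_2=r'+\frac72h$, the null hyperplane $\{u=c_j\}$ passes between the regions of $\K_j$ and $\cS_j$.

If $X$ is given by \eqref{eq:X}, we use the wedge algebras
\begin{equation}
\Q_j=\A\big(\{u>c_j,\ v<-R\}\big),\qquad j=1,2 .
\end{equation}
The $j$th wedge is spacelike to $X$ and to $O\cap\{u<c_j\}$.
It contains a tube around the far part of the light ray from the center of $O^{(2j)}$ in the direction $-(1,\mathbf n)$.
By Lemma~\ref{lem:ray}, $\Q_j$ detects $\cS_j$.

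If $X=I^-(p)$, let $p_j$ be the point with coordinates $(u,v)=(c_j,L)$ in the plane spanned by $(1,\pm\mathbf n)$, and put $\Q_j=\A(I^+(p_j))$.
Every compact subset of $\{u<c_j\}$ lies in $I^-(p_j)$ once $L$ is large.
We can therefore arrange that $I^-(p_j)$ contains $X$, $D_{r'}$ and all $O^{(i)}$ with $i<2j$.
By Huygens' principle, $\Q_j$ commutes with their algebras.
Lemma~\ref{lem:ray}, now with the direction $(1,\mathbf n)$, again shows that $\Q_j$ detects $\cS_j$.

In both cases, the hypotheses of Proposition~\ref{prop:recover} hold, and $\N$ commutes with $\Q_1$ and $\Q_2$.
Let $A_n\in\M(O)$ and $Y_n$ be the resulting projections.
Every contraction $C\in\N$ that commutes with $A_n$ also commutes with $Y_n$, so that
\begin{equation}
|\ip{\eta}{[C,Y]\xi}|\le\norm\eta\,\norm{(Y-Y_n)\xi}+\norm{(Y-Y_n)\eta}\,\norm\xi .
\end{equation}
The right-hand side does not depend on $C$ and tends to zero.
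Hence $A_n\notin\mathcal F$ for large $n$. Since $A_n\to A_0$, the given open set is not contained in $\mathcal F$.
\end{proof}

\section{Private correlations}\label{sec:private}

Fix a state $\phi$ and spacelike separated double cones $O_1,O_2$, and write $\M_i=\M(O_i)$.
For $A\in\Proj(\M_1)$ we define
\begin{equation}
\Lambda(A)=\sup\big\{|\Cov_\phi(A,C)| : C\in\fA\cap\M_1'\cap\M_2',\ 0\le C\le1\big\}.
\end{equation}

\begin{definition}
A pair $(A,B)\in\Proj(\M_1)\times\Proj(\M_2)$ is \textbf{$\eps$-private}, where $\eps>0$, if $\Lambda(A)<\eps\Cov_\phi(A,B)$.
\end{definition}

An $\eps$-private pair is positively correlated.
Since $|\Lambda(A)-\Lambda(A')|\le2\norm{\pi(A-A')\Psi}$, local normality makes $\Lambda$ continuous.
The covariance is jointly continuous for the same reason.
Hence the $\eps$-private pairs form an open set. We give two conditions under which it is nonempty.

\subsection{Reeh--Schlieder states}

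\begin{proposition}\label{prop:rs}
If $\phi$ has the Reeh--Schlieder property, then $\eps$-private pairs exist for all $\eps>0$ and all spacelike separated double cones $O_1,O_2$.
\end{proposition}
\begin{proof}
Since $\M_2$ is properly infinite, it contains a projection $B$ that is equivalent to $1-B$ and has $\phi(B)<1/4$.
Choose a unitary $z\in\M_2$ with $z^*Bz=1-B$.
Let $0<\delta<1/16$. By the Reeh--Schlieder property, there are a contraction $y\in\M_1$ and a number $\mu>0$ with
\begin{equation}\label{eq:steer}
\norm{\mu\,\pi(y)\Psi-\pi(z)\Psi}<\delta .
\end{equation}

We first replace $y$ by a partial isometry.
Take isometries $s_n\in\M_1$ with $s_n^*\to0$ strongly, and set
\begin{equation}
y_n=y(1-s_ns_n^*),\qquad w_n=y_n+(1-y_ny_n^*)^{1/2}s_n^* .
\end{equation}
Then $w_nw_n^*=1$, because $y_ns_n=0$, and $w_n\to y$ strongly.
So \eqref{eq:steer} holds with $y$ replaced by $w=w_n$ for some large $n$.

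Let $A=w^*w$. This is a projection with $\phi(A)=\norm{\pi(w)\Psi}^2>0$, and the unit vector $\pi(w)\Psi/\norm{\pi(w)\Psi}$ is within $2\delta$ of $\pi(z)\Psi$.
If $T\in\fA$ commutes with $\M_1$, then $\phi(AT)=\phi(w^*Tw)$. Therefore
\begin{equation}
\Big|\frac{\phi(AT)}{\phi(A)}-\phi(z^*Tz)\Big|\le4\delta\norm T .
\end{equation}
Taking $T=B$ gives $\Cov_\phi(A,B)\ge(\frac12-4\delta)\phi(A)$.
If $T$ also commutes with $\M_2$, then $z^*Tz=T$, which gives $\Lambda(A)\le4\delta\,\phi(A)$.
For small $\delta$, the pair $(A,B)$ is $\eps$-private.
\end{proof}

\subsection{Maximal Bell correlations}

\begin{proposition}\label{prop:bell}
If $\phi$ is maximally Bell correlated between $V_1$ and $V_2$, then for every $\eps>0$ there are double cones $O_i\subset V_i$ and an $\eps$-private pair with $\Cov_\phi(A,B)>1/6$.
\end{proposition}
\begin{proof}
Let $\eta>0$. Choose double cones and observables for which the expression in \eqref{eq:chsh} exceeds $2\sqrt2-\eta^2/\sqrt2$.
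This expression is affine and ultraweakly continuous in each observable separately.
Passing to extreme points one variable at a time, we may assume that $a_0,a_1,b_0,b_1$ are self-adjoint unitaries.

Put $Z=(b_0+b_1)/\sqrt2$ and $X=(b_0-b_1)/\sqrt2$. Then $Z^2+X^2=2$ and $ZX+XZ=0$. Suppressing $\pi$, we have
\begin{equation}
\norm{(a_0-Z)\Psi}^2+\norm{(a_1-X)\Psi}^2=4-2\phi(a_0Z+a_1X)<\eta^2 .
\end{equation}
Let $C\in\fA$ be a self-adjoint contraction commuting with $\M_1$ and $\M_2$.
The anticommutation relation gives $\operatorname{Re}\ip{a_1\Psi}{CZX\Psi}=0$. Hence
\begin{equation}
|\phi(CZ)|=\big|\operatorname{Re}\ip{a_1\Psi}{CZ(a_1-X)\Psi}\big|\le\sqrt2\,\eta ,
\end{equation}
and so $|\phi(Ca_0)|\le3\eta$. This includes the case $C=1$.
On the other hand, $\phi(a_0Z)\ge1-\eta$, so $\phi(a_0b_j)\ge(1-\eta)/\sqrt2$ for some $j$.
The projections $A=(1+a_0)/2$ and $B=(1+b_j)/2$ thus satisfy
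\begin{equation}
\Lambda(A)\le3\eta,\qquad \Cov_\phi(A,B)\ge\frac14\Big(\frac{1-\eta}{\sqrt2}-3\eta\Big).
\end{equation}
Since $1/(4\sqrt2)>1/6$, the claim follows for small $\eta$.
\end{proof}

\section{Common causes in quantum field theory}

\subsection{Failure of the common cause principle}

If $C\ge0$ commutes with $A$ and $B$ and $\phi(C)>0$, we write $\phi_C=\phi(C\,\cdot\,)/\phi(C)$ for the conditional state on the algebra generated by $A$ and $B$.
Outcomes of probability zero are omitted from sums.

\begin{theorem}\label{thm:main}
Let $V_1,V_2$ be spacelike separated convex regions, and suppose that either
\begin{enumerate}[(a)]
\item $\phi$ has the Reeh--Schlieder property, or
\item $\phi$ is maximally Bell correlated between $V_1$ and $V_2$.
\end{enumerate}
Then for every $\eps>0$ there are projections $A\in\A(V_1)$ and $B\in\A(V_2)$ with $\Cov_\phi(A,B)>0$ and the following property.
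Let $V\subset\cpast(V_1,V_2)$ be any bounded region, and let $(C_k)$ be any finite or countable family of positive operators in $\A(V)$ that sum to $1$ and commute with $A$ and $B$. Then
\begin{equation}\label{eq:main}
\Big|\Cov_\phi(A,B)-\sum_k\phi(C_k)\Cov_{\phi_{C_k}}(A,B)\Big|<\eps\,\Cov_\phi(A,B).
\end{equation}
In particular, the common cause principle fails for $(V_1,V_2,\phi)$.

In case (b), one can arrange $\Cov_\phi(A,B)>1/6$.
If the net obeys Huygens' principle, $V_1,V_2$ are double cones and $\phi$ is normal, then \eqref{eq:main} also holds for $V=\cpast(V_1,V_2)$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:rs} or \ref{prop:bell}, there are double cones $O_i\subset V_i$ for which the $\eps$-private pairs form a nonempty open set.
In case (b), we restrict to its nonempty open subset on which the covariance exceeds $1/6$.
By Theorem~\ref{thm:generic}, this set contains a pair $(A,B)\in\mathcal G(O_1)\times\mathcal G(O_2)$.

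By Lemma~\ref{lem:behind}, $V$ is behind both $O_1$ and $O_2$.
Hence \eqref{eq:generic} shows that every $C_k$ commutes with $\M(O_1)$ and $\M(O_2)$.
Under the assumptions of the last sentence of the theorem, we reach the same conclusion by applying \eqref{eq:generic} to the backward light cones $J^-(V_2)$ and $J^-(V_1)$.

Now put
\begin{equation}
D=\sum_k\phi_{C_k}(B)\,C_k\ \in\ \A(V).
\end{equation}
Then $0\le D\le1$, and $D$ commutes with $\M(O_1)$ and $\M(O_2)$.
Since $\phi$ is normal on a von Neumann algebra containing $\A(V)$, $A$ and $B$, we have $\phi(D)=\phi(B)$ and
\begin{equation}
\sum_k\phi(C_k)\Cov_{\phi_{C_k}}(A,B)=\sum_k\big(\phi(ABC_k)-\phi(AC_k)\,\phi_{C_k}(B)\big)=\phi(AB)-\phi(AD).
\end{equation}
The left-hand side of \eqref{eq:main} therefore equals $|\Cov_\phi(A,D)|\le\Lambda(A)<\eps\Cov_\phi(A,B)$.

For a common cause $C$, the family $(C,C^\perp)$ would make the sum in \eqref{eq:main} vanish. This is impossible if $\eps\le1$.
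\end{proof}

Summers and Werner found maximal Bell correlations in all normal states for many pairs of tangent regions \cite{SW88}.
We record one such case, whose hypotheses hold, for example, for the free scalar field.

\begin{corollary}\label{cor:wedges}
Let $W=\{x^1>|t|\}$ and $W'=-W$. Suppose that $\A(W)$ is the hyperfinite factor of type $\mathrm{III}_1$ and that $\A(W')=\A(W)'$.
Then the common cause principle fails for $(W,W',\phi)$ in every normal state $\phi$, for a pair of projections with covariance larger than $1/6$.
\end{corollary}
\begin{proof}
We use the following result of van Luijk, Stottmeister, Werner and Wilming \cite[Sec.~6.2]{LSWW}.
Let $\M$ be a hyperfinite type $\mathrm{III}_1$ factor on $\HH$, let $\rho$ be a density operator on $\HH$, and let $\Phi\in\CC^2\otimes\CC^2$ be a unit vector.
Then there are unitaries $w\in\M\otimes M_2\otimes1$ and $w'\in\M'\otimes1\otimes M_2$ such that conjugation by $ww'$ takes $\rho\otimes|11\rangle\langle11|$ arbitrarily close to $\rho\otimes|\Phi\rangle\langle\Phi|$ in trace norm.

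Take $\M=\A(W)$, let $\rho$ be the density operator of $\phi$, and let $\Phi$ be a singlet with optimal CHSH observables $\sigma_i,\tau_j\in M_2$.
The $(1,1)$ matrix entries of $w^*\sigma_iw$ and $w'^*\tau_jw'$ are self-adjoint contractions in $\A(W)$ and $\A(W')$.
Their CHSH value in $\phi$ is arbitrarily close to $2\sqrt2$.
Each wedge algebra is generated by an increasing sequence of algebras $\M(O)$ with $O$ in the wedge, since a bounded subregion acquires closure in the wedge after an arbitrarily small translation.
Kaplansky's theorem now gives \eqref{eq:chsh}, and Theorem~\ref{thm:main}(b) applies.
\end{proof}

\subsection{Noncommuting common causes}

In this subsection we assume a \emph{mass gap}: the Hamiltonian has no spectrum in $(0,m)$ for some $m>0$.
For a projection $C$, the conditional state is $\phi_C=\phi(C\,\cdot\,C)/\phi(C)$.

\begin{theorem}\label{thm:noncomm}
Let $V_1,V_2$ be spacelike separated double cones, and let $\phi$ be a normal state that is faithful on all local algebras.
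Let $A\in\A(V_1)$ and $B\in\A(V_2)$ be projections with $\Cov_\phi(A,B)>0$.
Then every backward light cone contains a bounded region $V$ with a projection $C\in\A(V)$ satisfying \eqref{eq:screen} and \eqref{eq:relevant}.
\end{theorem}

We need the following known fact, and include its short proof.

\begin{lemma}[Sadowski--Woronowicz \cite{SaWo}]\label{lem:total}
For every point $p$, we have $\A(I^-(p))=\B(\HH)$.
\end{lemma}
\begin{proof}
Let $T\in\A(I^-(p))'$, and let $x\in\A(O)$ for a double cone $O\subset I^-(p)$.
The bounded function $t\mapsto\ip{\Omega}{[T,\alpha_{(t,0)}(x)]\Omega}$ vanishes for $t<0$.
Its Fourier transform is thus the boundary value of a function analytic in a half-plane.
It vanishes on $(-m,m)$, because the two vacuum contributions cancel, and so it vanishes identically.
The positive frequency part then shows that $\ip{T^*\Omega}{x\Omega}=\ip{T^*\Omega}{\Omega}\ip{\Omega}{x\Omega}$.
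Since $\Omega$ is cyclic for $\A(O)$, it follows that $T^*\Omega\in\CC\Omega$, and then that $T$ is a scalar.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noncomm}]
We construct a cause in $\B(\HH)$ in a way that survives approximation by local operators.
Let $E_{11}=AB$, $E_{10}=AB^\perp$, $E_{01}=A^\perp B$ and $E_{00}=A^\perp B^\perp$.
Nonzero projections in spacelike separated double cones have a nonzero product \cite[Lem.~1]{RS02}, so $E_{ij}\ne0$.
Each $E_{ij}$ has infinite rank, because it commutes with the properly infinite algebra of a distant double cone.
For a projection $C$, define the $2\times2$ matrix
\begin{equation}
\nu(C)_{ij}=\phi(CE_{ij}C).
\end{equation}
Then $\omega=\nu(1)$ has positive entries, and $\det\omega=\Cov_\phi(A,B)>0$.
For $0<\phi(C)<1$, condition \eqref{eq:screen} says that $\det\nu(C)=\det\nu(C^\perp)=0$.

\emph{A classical solution.}
Choose vectors $\beta,\beta'$ with positive entries such that both rows of $\omega$ lie in the open cone they span.
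Then $\omega=\gamma+\gamma'$, where $\gamma=\alpha\beta^{\mathsf T}$ and $\gamma'=\alpha'\beta'^{\mathsf T}$ have rank one and positive entries.
We have $\det\omega=\det(\alpha,\alpha')\det(\beta,\beta')>0$.
After exchanging $\gamma$ and $\gamma'$ if necessary, the strict inequalities \eqref{eq:relevant} therefore hold whenever $(\nu(C),\nu(C^\perp))$ is sufficiently close to $(\gamma,\gamma')$.

The matrices $\gamma$ and $\gamma'$ are not proportional, so neither are their cofactor matrices.
Hence $n\mapsto(\det n,\det(\omega-n))$ has surjective derivative at $n=\gamma$.
Choose a linear map $L:\RR^{2\times2}\to\RR^2$ such that
\begin{equation}
\Theta(n)=\big(\det n,\ \det(\omega-n),\ L(n-\gamma)\big)
\end{equation}
has invertible derivative at $\gamma$. Note that $\Theta(\gamma)=0$.
Fix $\delta>0$ so small that $\Theta$ is a diffeomorphism near the cube $K=\{n:|n_{ij}-\gamma_{ij}|\le\delta\}$.
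We also require that, for all $n\in K$, the matrices $n$ and $\omega-n$ have positive entries and satisfy the strict inequalities corresponding to \eqref{eq:relevant}.

\emph{A family of projections.}
Since $\phi$ is normal, there are projections $P_{ij},P'_{ij}\le E_{ij}$ of equal finite rank with $\phi(P_{ij})<\gamma_{ij}-\delta$ and $\phi(P'_{ij})>\gamma_{ij}+\delta$.
Choose bounded self-adjoint operators $h_{ij}=E_{ij}h_{ij}E_{ij}$ with $e^{\mathrm ih_{ij}}P_{ij}e^{-\mathrm ih_{ij}}=P'_{ij}$.
On a suitable compact interval $I_{ij}$, the continuous function
\begin{equation}
g_{ij}(s)=\phi\big(e^{\mathrm ish_{ij}}P_{ij}e^{-\mathrm ish_{ij}}\big)
\end{equation}
runs from $\gamma_{ij}-\delta$ to $\gamma_{ij}+\delta$ and stays between these values.
For $s$ in the box $I=\prod_{ij}I_{ij}$, put
\begin{equation}\label{eq:family}
C(s)=e^{\mathrm i\sum s_{ij}h_{ij}}\,P\,e^{-\mathrm i\sum s_{ij}h_{ij}},\qquad P=\sum_{ij}P_{ij}.
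\end{equation}
Then $\nu(C(s))=g(s)$ and $\nu(C(s)^\perp)=\omega-g(s)$, where $g(s)=(g_{ij}(s_{ij}))$.
The map $g:I\to K$ is homotopic to an affine bijection through maps sending faces to faces.
Thus $\Theta\circ g$ has no zero on the boundary of $I$, and its Brouwer degree at $0$ is $\pm1$.

\emph{Localization.}
By Lemmas~\ref{lem:total} and \ref{lem:dense} and Kaplansky's theorem, $P$ is the strong limit of projections $P^{(l)}$, and each $h_{ij}$ is the strong limit of a bounded sequence of self-adjoint operators $h^{(l)}_{ij}$, all localized in bounded regions of the given light cone.
Define $C_l(s)$ by \eqref{eq:family} with these operators.
Expanding the exponentials shows that $C_l(s)\to C(s)$ strongly, uniformly in $s\in I$. Hence the continuous maps
\begin{equation}
s\mapsto\big(\det\nu(C_l(s)),\ \det\nu(C_l(s)^\perp),\ L(g(s)-\gamma)\big)
\end{equation}
converge uniformly to $\Theta\circ g$.
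For large $l$ they have degree $\pm1$, and so they have a zero $s\in I$.
The local projection $C=C_l(s)$ satisfies \eqref{eq:screen}.
By uniform convergence and the choice of $\delta$, it also satisfies $0<\phi(C)<1$ and \eqref{eq:relevant} once $l$ is large enough.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Reichenbach} H.~Reichenbach, \emph{The Direction of Time}, University of California Press, 1956.

\bibitem{Redei97} M.~R\'edei, Reichenbach's common cause principle and quantum field theory, \emph{Found. Phys.} 27 (1997), 1309--1321.

\bibitem{RS02} M.~R\'edei and S.~J.~Summers, Local primitive causality and the common cause principle in quantum field theory, \emph{Found. Phys.} 32 (2002), 335--355. arXiv:quant-ph/0108023.

\bibitem{RS05} M.~R\'edei and S.~J.~Summers, Remarks on causality in relativistic quantum field theory, \emph{Int. J. Theor. Phys.} 44 (2005), 1029--1039. arXiv:quant-ph/0302115.

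\bibitem{HRS} G.~Hofer-Szab\'o, M.~R\'edei and L.~E.~Szab\'o, \emph{The Principle of the Common Cause}, Cambridge University Press, 2013.

\bibitem{HV12} G.~Hofer-Szab\'o and P.~Vecserny\'es, Reichenbach's common cause principle in algebraic quantum field theory with locally finite degrees of freedom, \emph{Found. Phys.} 42 (2012), 241--255. arXiv:1105.0262.

\bibitem{HR04} G.~Hofer-Szab\'o and M.~R\'edei, Reichenbachian common cause systems, \emph{Int. J. Theor. Phys.} 43 (2004), 1819--1826.

\bibitem{Redhead} M.~Redhead, More ado about nothing, \emph{Found. Phys.} 25 (1995), 123--137.

\bibitem{SW87} S.~J.~Summers and R.~Werner, Bell's inequalities and quantum field theory. I. General setting, \emph{J. Math. Phys.} 28 (1987), 2440--2447.

\bibitem{TV} B.~Toner and F.~Verstraete, Monogamy of Bell correlations and Tsirelson's bound, arXiv:quant-ph/0611001.

\bibitem{HV13} G.~Hofer-Szab\'o and P.~Vecserny\'es, Noncommutative common cause principles in algebraic quantum field theory, \emph{J. Math. Phys.} 54 (2013), 042301. arXiv:1201.4813.

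\bibitem{Haag} R.~Haag, \emph{Local Quantum Physics}, 2nd ed., Springer, 1996.

\bibitem{HM} H.~Halvorson and M.~M\"uger, Algebraic quantum field theory, arXiv:math-ph/0602036.

\bibitem{Borchers} H.-J.~Borchers, \"Uber die Vollst\"andigkeit lorentzinvarianter Felder in einer zeitartigen R\"ohre, \emph{Nuovo Cimento} 19 (1961), 787--793.

\bibitem{Vladimirov} V.~S.~Vladimirov, \emph{Methods of the Theory of Functions of Many Complex Variables}, MIT Press, 1966.

\bibitem{Kuckert} B.~Kuckert, Localization regions of local observables, \emph{Commun. Math. Phys.} 215 (2000), 197--216. arXiv:math-ph/0002040.

\bibitem{Wogen} W.~Wogen, On generators for von Neumann algebras, \emph{Bull. Amer. Math. Soc.} 75 (1969), 95--99.

\bibitem{SW88} S.~J.~Summers and R.~Werner, Maximal violation of Bell's inequalities for algebras of observables in tangent spacetime regions, \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 49 (1988), 215--243.

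\bibitem{LSWW} L.~van Luijk, A.~Stottmeister, R.~F.~Werner and H.~Wilming, Embezzlement of entanglement, quantum fields, and the classification of von Neumann algebras, arXiv:2401.07299.

\bibitem{SaWo} P.~Sadowski and S.~L.~Woronowicz, Total sets in quantum field theory, \emph{Rep. Math. Phys.} 2 (1971), 113--120.

\end{thebibliography}
\end{document}
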